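\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fO}{\mathcal{O}}
\newcommand{\fS}{\mathcal{S}}
\newcommand{\Cout}{C_{\mathrm{out}}}
\newcommand{\alg}[1]{\textup{\texttt{#1}}}
\newcommand{\pUS}{\textup{\textsc{Unrooted Sequencing}}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\topv}{top}

\title{Left-Deep Join Ordering on Trees\\in Universally Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

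\begin{document}

\maketitle

\begin{abstract}
A query optimizer must choose the order in which relations are joined. When the query graph is a tree on $n$ vertices, the classical IKKBZ algorithm [Ibaraki and Kameda 1984; Krishnamurthy, Boral, and Zaniolo 1986] finds a cheapest left-deep order without cross products in $\fO(n^2)$ time. This has been the best known bound for forty years.

We determine the complexity of this problem. First, we give a deterministic algorithm with running time $\fO(n \log n)$ and linear space. Within these bounds, it also computes the optimal cost for each of the $n$ choices of the first relation. Second, we show that algebraic computation trees need depth $\Omega(n \log n)$ for \emph{every} fixed tree, already for the standard cost function $\Cout$. Our algorithm is therefore \emph{universally optimal}: knowing the query graph in advance saves at most a constant factor. This holds even for chain queries, which have only $2^{n-1}$ orders.

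The algorithm recurses on a decomposition of the tree and keeps, for each part, a coarse summary of everything outside that part. The summaries are linked as in fractional cascading. The same algorithm finds optimal linear contraction orders of tree tensor networks, and optimal expanding searches of a tree from all start vertices.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the problem of \emph{left-deep join ordering for tree queries}. The input is a tree $G$ on $n$ vertices, called the \emph{query graph}. Each vertex $v$ represents a relation with \emph{cardinality} $N_v \ge 1$, and each edge $e$ represents a join predicate with \emph{selectivity} $s_e \in (0,1]$. The estimated size of the join of a connected vertex set $S$ is
\[ \size(S) = \prod_{v \in S} N_v \prod_{e \in E(G[S])} s_e. \]
An \emph{order} is a permutation $\pi = (v_1, \dots, v_n)$ of the vertices in which each prefix $S_i = \{v_1, \dots, v_i\}$ is connected. Orders correspond to left-deep plans without cross products. We call $v_1$ the \emph{start vertex}. The goal is to find an order of minimum cost, most commonly for the cost function
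\[ \Cout(\pi) = \sum_{i=2}^n \size(S_i). \]

Ibaraki and Kameda~\cite{IK84} observed that fixing the start vertex turns this into a scheduling problem with tree precedence constraints, which can be solved in $\fO(n \log n)$ time. Trying all start vertices takes $\fO(n^2 \log n)$ time. In 1986, Krishnamurthy, Boral, and Zaniolo~\cite{KBZ86} reduced this to $\fO(n^2)$ by deriving the solution for one start vertex from the solution for a neighbor. The resulting \emph{IKKBZ algorithm} is textbook material, and is a building block of optimizers for queries with thousands of relations~\cite{NR18,BSN25}. Its quadratic running time is still the bound quoted in current work~\cite{SMM24,LHVW26,TM26}, and we know of no subquadratic algorithm. On the other side, star queries encode sorting, which gives a lower bound of $\Omega(n \log n)$.

We close this gap, both in the worst case and for each individual query graph.

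\paragraph{A near-linear algorithm.}
Our algorithm handles a wider class of cost functions, in which a join costs a given amount per tuple of its left input. Let each vertex $v$ have a start cost $c_v \ge 0$, and let each directed edge $e$ have a cost $c_e > 0$. Writing $e_i$ for the edge from $S_{i-1}$ to $v_i$, we set
\begin{equation}\label{eq:cost}
	\cost(\pi) = c_{v_1} + \sum_{i=2}^n c_{e_i} \cdot \size(S_{i-1}).
\end{equation}
We recover $\Cout$ with $c_v = 0$ and $c_{(u,v)} = s_{uv} N_v$.

\begin{theorem}\label{p:main-ub}
	Given a tree query on $n$ relations and a cost function of the form~\eqref{eq:cost}, we can compute an optimal order, as well as the optimal cost for every start vertex, deterministically in $\fO(n \log n)$ time and $\fO(n)$ space.
\end{theorem}

As usual for this problem, arithmetic operations have unit cost. Up to a constant factor, the time for all $n$ start vertices is thus the worst-case time for a single one.

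\paragraph{Universal optimality.}
Optimizers often have special routines for particular query shapes, so one may hope to do better on trees that are far from being stars. Chain queries, where $G$ is a path, look especially promising. They have only $2^{n-1}$ orders, so counting outputs gives just a linear lower bound, and for a fixed start vertex they can indeed be solved in linear time. We show that no shape helps.

\begin{theorem}\label{p:main-lb}
	There are constants $c > 0$ and $n_0$ such that the following holds for every tree $G$ with $n \ge n_0$ vertices. Each algebraic computation tree that finds a $\Cout$-optimal order on $G$, for all cardinalities and selectivities, has depth at least $c n \log n$.
\end{theorem}

Following Haeupler et al.~\cite{HHRTT24}, call an algorithm \emph{universally optimal} if, on each graph, its worst-case running time over all weights is within a fixed constant factor of that of any other algorithm. By Theorem~\ref{p:main-lb}, the algorithm of Theorem~\ref{p:main-ub} is universally optimal in the algebraic model.

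\paragraph{Tensor networks and expanding search.}
The algorithm uses only two properties of the cost function. One is the well-known \emph{adjacent sequence interchange} (ASI) property~\cite{MS79}, and the other is an averaging property of ranks. We obtain two further results by checking these properties. An optimal linear contraction order of a tree tensor network can be found in $\fO(n \log n)$ time, improving on the $\fO(n^2)$ algorithm of Stoian, Milbradt, and Mendl~\cite{SMM24}. The optimal cost of an expanding search~\cite{AL13,AP12} on a tree can be found for all start vertices in $\fO(n \log n)$ total time.

\subsection{Techniques}

We outline the algorithm first, and then the lower bound.

\paragraph{Keys and visibility.}
The classical solution assigns to each directed edge, or \emph{arc}, a \emph{key} and a \emph{module}. The module is a sequence of joins that should be performed without interruption. Both depend only on the part of the tree that the arc points to, so there are only $2n-2$ keys and modules over all start vertices. Call an arc \emph{visible} from $r$ if its key is the largest on the path that leads from $r$ through that arc. An optimal order from $r$ lists the modules of the visible arcs by increasing key.

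The difficulty is that the visible set can change in $\Theta(n)$ places when $r$ moves to a neighbor. We therefore cannot afford to maintain it explicitly. Moreover, the keys themselves are defined in terms of visible sets, so they have to be discovered as we go.

\paragraph{Summarizing the outside of a cluster.}
We recursively split the tree into \emph{clusters} with at most three boundary vertices. Cut the range of keys at the keys occurring inside a cluster $K$. Within one of the resulting intervals, the outside arcs that can be seen from a vertex of $K$ depend only on which boundary vertices are not blocked. Hence, at most eight precomputed values per interval describe everything we need to know about the outside.

\paragraph{Finding new keys.}
A new key usually lies in the interior of an interval, where the summary is too coarse to determine it. To deal with this, each cluster also keeps every fourth cut point of its parent. An interval then consists of at most four intervals of the parent, and a search can climb to the top of the decomposition, refining its answer in constant time per level. The sampling is that of fractional cascading~\cite{CG86}. In our case, the sorted sequence being searched is never stored, and is described in different terms on each level.

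\paragraph{Lower bound.}
If $G$ has many leaves, an optimal order has to sort them. Otherwise, $G$ consists mostly of induced paths. Berendsohn~\cite{Ber26} uses these two observations for decremental tree minima, where induced paths are the easy part of the input. For join ordering, we show that they are hard. On them, we place $k = \Theta(n)$ candidate start vertices and $k$ reference values. The optimal cost from the $i$-th candidate depends on the position of a number $z_i$ among the reference values. We balance the candidates against each other so that the overall optimum reveals whether all $z_i$ are close to integers, and then apply Ben-Or's theorem~\cite{Ben83}.

\subsection{Conclusions}

Left-deep join ordering without cross products has algebraic complexity $\Theta(n \log n)$ on every tree. On paths, the logarithmic factor is entirely due to the choice of the start vertex.

Our lower bound concerns deterministic algorithms with real inputs, and its instances use very large and very precise numbers. It leaves open whether a word RAM can be faster on inputs of bounded precision. We also do not know whether the algorithm extends to ASI cost functions without the averaging property, which our search relies on.

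\paragraph{Outline.}
Section~\ref{sec:prelims} defines an abstract version of the problem and recalls the structure of optimal orders. Section~\ref{sec:lb-leaves} gives the easy lower bound for trees with many leaves, and Section~\ref{sec:alg} develops the algorithm. We complete the lower bound in Section~\ref{sec:lb-paths}. The two further applications are in Section~\ref{sec:apps}.

\subsection{Related work}

\paragraph{Join ordering.}
Finding an optimal left-deep order is NP-hard for general query graphs~\cite{IK84}, and also for stars if cross products are allowed~\cite{CM95}. Neumann and Radke~\cite{NR18} use IKKBZ orders as seeds for a dynamic program over bushy plans, and Birler, Stoian, and Neumann~\cite{BSN25} speed up this approach. A method that reads the orders of all $n$ start vertices necessarily takes quadratic time. Our algorithm computes their costs without writing them down. Luo et al.~\cite{LHVW26} recently gave a linear-time algorithm that builds join trees for semi-join algorithms; its plans and its objective differ from ours.

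\paragraph{Sequencing on rooted trees.}
The algorithm for a fixed start vertex goes back to Horn~\cite{Hor72} and to Adolphson and Hu~\cite{AH73}, who studied total weighted completion time. Monma and Sidney~\cite{MS79} identified the ASI property as the reason it works. Modules, their optimality (Lemma~\ref{p:opt-order}), and their computation with heaps (Lemma~\ref{p:rooted}) are classical. We include proofs because we need a specific tie-breaking rule.

\paragraph{Hierarchical decompositions.}
Clusters with few boundary vertices are familiar from topology trees~\cite{Fre85} and top trees~\cite{AHLT05}. Shrinking the context of a recursive call to the size of its subproblem is a standard tool for offline problems, for example in Eppstein's algorithm for minimum spanning trees under updates~\cite{Epp94}.

\section{Preliminaries}\label{sec:prelims}

Throughout, $G$ is a tree with $n \ge 3$ vertices. Each edge $uv$ gives two \emph{arcs} $(u,v)$ and $(v,u)$. The arc $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. It \emph{points away from} a vertex $r$ if $u$ is closer to $r$ than $v$ is. In that case, the \emph{path from $r$ through $(u,v)$} is the directed path from $r$ to $v$. An arc is \emph{beyond} $(u,v)$ if it lies in the component of $G - uv$ that contains $v$, and points away from $v$.

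Fix an injective numbering $\iota$ of the arcs such that $\iota(f) < \iota(e)$ whenever $f$ is beyond $e$. For example, we can sort the arcs by the number of vertices on the side of their head.

A \emph{branch} of a tree at a vertex $m$ is a component of the tree without $m$, together with its edge to $m$. We use the following standard fact in both the upper and the lower bound.

\begin{lemma}\label{p:split}
	A tree with $k \ge 2$ edges can be split in $\fO(k)$ time into two subtrees that share exactly one vertex and each have between $k/3$ and $2k/3$ edges.
\end{lemma}
\begin{proof}
	Each branch at a centroid has at most $\lfloor (k+1)/2 \rfloor \le 2k/3$ edges. If one of them has at least $k/3$ edges, let it be the first subtree. Otherwise, collect branches until their total size first reaches $k/3$.
\end{proof}

\paragraph{Machine model.}
Our algorithm runs on a real RAM, with unit-cost arithmetic and comparisons, and without rounding. For the lower bound, we fix $G$ and use \emph{algebraic computation trees}. An inner node either applies one of $+, -, \times, /, \sqrt{\cdot}$ to inputs, real constants, or earlier results, or it branches on the sign of such a value. Each leaf is labeled with an output. For fixed $G$, a real RAM algorithm unfolds into such a tree, whose depth is at most a constant times the worst-case running time.

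\begin{theorem}[Ben-Or~\cite{Ben83}]\label{p:ben-or}
	There are constants $c_1, c_2 > 0$ such that, if $W \subseteq \R^k$ has at least $t \ge 1$ connected components, then each algebraic computation tree deciding membership in $W$ has depth at least $c_1 \log t - c_2 k$.
\end{theorem}

\subsection{Unrooted Sequencing}

Let $\fS$ be a semigroup, to which we adjoin an identity $1$. We think of an element of $\fS$ as a constant-size summary of a sequence of joins.

\begin{definition}\label{def:us}
	An instance of \pUS{} consists of a tree $G$, an element $x_e \in \fS$ for each arc $e$, a \emph{rank} function $\rho \colon \fS \to \R$, and a function $\cost_r \colon \fS \to \R$ for each vertex $r$. We require the following for all $x, y \in \fS$.
	\begin{itemize}
		\item \emph{Interchange:} If $\rho(x) \le \rho(y)$, then $\cost_r(axyb) \le \cost_r(ayxb)$ for all vertices $r$ and all $a, b \in \fS \cup \{1\}$.
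		\item \emph{Averaging:} We have $\rho(xy) = \lambda \rho(x) + (1-\lambda) \rho(y)$ for some $0 < \lambda < 1$, which may depend on $x$ and $y$.
	\end{itemize}
	Elements take constant space, and products, ranks, and costs take constant time to evaluate. An order with start vertex $r$ and arcs $e_2, \dots, e_n$ costs $\cost_r(x_{e_2} \cdots x_{e_n})$.
\end{definition}

To model join ordering, let $\fS$ consist of the pairs $(c,t)$ of positive reals, with
\begin{equation}\label{eq:pairs}
	(c,t)(c',t') = (c + tc',\, tt'), \qquad \rho(c,t) = \frac{t-1}{c}.
\end{equation}
For $e = (u,v)$, let $x_e = (c_e, s_{uv} N_v)$, and let $\cost_r(c,t) = c_r + N_r c$. This yields exactly the costs in~\eqref{eq:cost}. Now take $x = (c,t)$ and $y = (c',t')$. The products $xy$ and $yx$ agree in the second component, and their first components differ by $cc'(\rho(x) - \rho(y))$. This implies interchange. Averaging follows from
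\[ \rho(xy) = \frac{c \cdot \rho(x) + tc' \cdot \rho(y)}{c + tc'}. \]

\subsection{Keys and modules}

We now associate three objects with each arc $e$: a sequence of arcs $\sigma_e$ (its \emph{module}), the product $M_e$ of the elements $x_f$ along $\sigma_e$, and the \emph{key}
\[ \key(e) = (\rho(M_e), \iota(e)). \]
Keys are compared lexicographically, and they are pairwise distinct. For a set $F$ of arcs, $\Pi(F)$ is the product of the elements $M_f$, $f \in F$, by increasing key, with $\Pi(\emptyset) = 1$.

An arc $f$ is \emph{visible} from a vertex $r$ if it points away from $r$ and has the largest key on the path from $r$ through $f$. Let $\Vis(r)$ be the set of arcs visible from $r$. Let $L(e)$ be the set of arcs beyond $e$ that are visible from the head of $e$. Since $L(e)$ depends only on keys of arcs beyond $e$, the following is a valid recursive definition.

\begin{definition}\label{def:module}
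	Let $f_1, \dots, f_k$ be the arcs in $L(e)$ by increasing key, and let $y_j = x_e M_{f_1} \cdots M_{f_j}$ for $0 \le j \le k$. Let $i$ be the smallest index with $i = k$ or $\rho(y_i) < \rho(M_{f_{i+1}})$. We say that $e$ \emph{absorbs} $f_1, \dots, f_i$, and we set $\sigma_e = e\, \sigma_{f_1} \cdots \sigma_{f_i}$ and $M_e = y_i$.
\end{definition}

For a key $\kappa$, or for $\kappa = -\infty$, define
\[ y_e(\kappa) = x_e \cdot \Pi(\{ f \in L(e) : \key(f) \le \kappa \}). \]
The next lemma lets us compare $\kappa$ with $\key(e)$ when we know only $y_e(\kappa)$.

\begin{lemma}\label{p:test}
	The following holds for each arc $e$.
	\begin{enumerate}[(a)]
		\item An arc $f \in L(e)$ is absorbed by $e$ if and only if $\key(f) < \key(e)$.
		\item If $\kappa < \key(e)$, then $(\rho(y_e(\kappa)), \iota(e)) \ge \key(e) > \kappa$.
		\item If $\kappa > \key(e)$, then $(\rho(y_e(\kappa)), \iota(e)) < \kappa$.
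	\end{enumerate}
\end{lemma}
\begin{proof}
	Use the notation of Definition~\ref{def:module}, and let $\theta_j = \rho(M_{f_j})$. For $1 \le j \le i$, we have $\theta_j \le \rho(y_{j-1})$, so averaging gives $\theta_j \le \rho(y_j) \le \rho(y_{j-1})$. If $i \ge 1$, then $\theta_i \le \rho(M_e)$ and $\iota(f_i) < \iota(e)$, so $\key(f_i) < \key(e)$. If $i < k$, then $\rho(M_e) < \theta_{i+1}$, so $\key(e) < \key(f_{i+1})$. This shows~(a).

	Write $y_e(\kappa) = y_j$, where $j$ is the number of keys in $L(e)$ that are at most $\kappa$. If $\kappa < \key(e)$, then $j \le i$ by~(a). Hence $\rho(y_j) \ge \rho(y_i)$, which shows~(b).

	If $\kappa > \key(e)$, then $j \ge i$. For $j = i$, the pair in~(c) is $\key(e)$, and we are done. For $j > i$, we claim that $\rho(y_j) < \theta_j$. Indeed, $\rho(y_{j-1}) < \theta_j$ holds by the choice of $i$ if $j = i+1$, and by induction otherwise, so the claim follows by averaging. The pair in~(c) is therefore smaller than $\key(f_j) \le \kappa$.
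\end{proof}

\begin{lemma}[cf.~\cite{Hor72,MS79,IK84}]\label{p:opt-order}
	Concatenating the modules of the arcs in $\Vis(r)$ by increasing key gives an optimal order with start vertex $r$. Its cost is $\cost_r(\Pi(\Vis(r)))$.
\end{lemma}
\begin{proof}
	Root $G$ at $r$, and consider only arcs pointing away from $r$. An order from $r$ is a sequence of these arcs in which each arc follows its parent arc, if it has one.

	We process the arcs by increasing key, and maintain a partition into sequences called \emph{blocks}. There is a start block, initially empty, and a block for each unprocessed arc, initially consisting of that arc alone. To process $e$, append its block to the block of its nearest unprocessed ancestor, or to the start block if there is no such ancestor. Thus, each processed arc is always in the block of its nearest unprocessed ancestor, or in the start block if it has none. We claim that, after processing all keys up to $\kappa$:
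	\begin{enumerate}[(i)]
		\item The block of an unprocessed arc $g$ consists of $g$ and the modules of the arcs in $L(g)$ with key at most $\kappa$, in key order. The start block consists of the modules of the arcs in $\Vis(r)$ with key at most $\kappa$, in key order.
		\item Some optimal order from $r$ is a concatenation of the blocks that begins with the start block.
	\end{enumerate}
	Let $e$ be the next arc. By~(i) and Lemma~\ref{p:test}(a), its block is $\sigma_e$. The ancestors of $e$ with a larger key are exactly the unprocessed ones. Thus, for unprocessed $g$, we have $e \in L(g)$ exactly if $g$ is the nearest unprocessed ancestor of $e$, and we have $e \in \Vis(r)$ exactly if there is none. This maintains~(i).

	By Lemma~\ref{p:test}(b), the block of any other unprocessed arc $g$ has rank at least $\rho(M_g) \ge \rho(M_e)$. In the order from~(ii), swap $\sigma_e$ with the preceding block until it directly follows the block that it is appended to. All parents of arcs in $\sigma_e$ lie in these two blocks, so the order stays valid. By interchange, its cost does not increase. This maintains~(ii). At the end, only the start block is left.
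\end{proof}

\section{A first lower bound via leaf orders}\label{sec:lb-leaves}

We begin with the case where counting outputs is enough.

\begin{lemma}\label{p:lb-leaves}
	If $G$ has $\ell$ leaves, then each algebraic computation tree that finds a $\Cout$-optimal order on $G$ has depth at least $\log_3 (\ell!)$.
\end{lemma}
\begin{proof}
	Set all selectivities and the cardinalities of all inner vertices to $1$. Assign the cardinalities $2, \dots, \ell+1$ to the leaves in an arbitrary way. In any order, $\size(S_i)$ is at least the product of the $i$ smallest cardinalities. We attain all these bounds at once by listing the inner vertices first, followed by the leaves in ascending order. Hence, each optimal order attains the bound for all $i \ge 2$.

	Two leaves are never adjacent, so for any two leaves, some prefix $S_i$ with $i \ge 2$ contains only the earlier one. That leaf must have the smaller cardinality. The $\ell!$ assignments thus require $\ell!$ distinct outputs.
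\end{proof}

This proves Theorem~\ref{p:main-lb} for trees with $\Omega(n)$ leaves. We return to the other trees in Section~\ref{sec:lb-paths}.

\section{From one start vertex to all of them}\label{sec:alg}

In this section, we prove the following generalization of Theorem~\ref{p:main-ub}.

\begin{theorem}\label{p:us}
	For an instance of \pUS{}, we can compute all keys, the optimal cost for every start vertex, and an optimal order in $\fO(n \log n)$ time and $\fO(n)$ space.
\end{theorem}

We first recall the algorithm for a single start vertex, which gives us half of the keys. We then add the parts needed for the other half, one at a time.

\subsection{A single start vertex with meldable heaps}

\begin{lemma}[cf.~\cite{Hor72,AH73}]\label{p:rooted}
	Given a vertex $r$, we can compute $\key(e)$ and $M_e$ for all arcs $e$ pointing away from $r$, and an optimal order with start vertex $r$, in $\fO(n \log n)$ time and $\fO(n)$ space.
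\end{lemma}
\begin{proof}
	Root $G$ at $r$ and handle the arcs bottom-up. For each arc $e$, we produce a meldable heap containing $e$ and all $f \in L(e)$ with $\key(f) > \key(e)$. Melding the heaps of the child arcs of $e$ gives exactly $L(e)$. We extract minima as in Definition~\ref{def:module}, and then insert $e$. By Lemma~\ref{p:test}(a), the result is the desired heap. Modules are concatenated as linked lists. Finally, melding the heaps of the arcs with tail $r$ gives $\Vis(r)$, and Lemma~\ref{p:opt-order} yields the order. Each arc is inserted once and extracted at most once, and there are $\fO(n)$ melds.
\end{proof}

Fix an arbitrary vertex $r_0$. Arcs pointing away from $r_0$ are \emph{downward}, and all others are \emph{upward}. An arc $e$ is \emph{known} once we have computed $\key(e)$ and $M_e$. We start by applying Lemma~\ref{p:rooted} to $r_0$, so that all downward arcs are known.

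\subsection{Clusters}

A \emph{cluster} is a nonempty connected set $K$ of edges. We write $|K|$ for its number of edges and $V(K)$ for its vertex set, and we say that an arc is in $K$ if its edge is. The \emph{boundary} $\partial K$ consists of the vertices that are incident both to an edge in $K$ and to an edge outside $K$.

\begin{lemma}\label{p:hierarchy}
	There is a binary tree of clusters with the following properties. The root is $E(G)$, and the leaves are the single edges. Each inner cluster $K$ is the disjoint union of its two children, which share exactly one vertex and can be computed in $\fO(|K|)$ time. Each cluster has at most three boundary vertices, and each cluster at depth $j$ has at most $(2/3)^{\lfloor j/3 \rfloor} n$ edges.
\end{lemma}
\begin{proof}
	If $K$ is split at a vertex $m$, then each child $A$ satisfies $\partial A \subseteq (\partial K \cap V(A)) \cup \{m\}$. If $|\partial K| \le 2$, we split $K$ with Lemma~\ref{p:split}.

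	Suppose that $|\partial K| = 3$. Let $m$ be the \emph{median} of $\partial K$, that is, the vertex common to the three paths between boundary vertices. The boundary vertices other than $m$ lie in distinct branches at $m$. Let $A$ be one of these branches, and let $B$ be the rest of $K$. Then $|\partial A| \le 2$. If $m \in \partial K$, then also $|\partial B| \le 2$. Otherwise, $|\partial B| = 3$, and the median of $\partial B$ is $m \in \partial B$, so both children of $B$ have at most two boundary vertices. Thus, among any three consecutive splits along a root-to-leaf path, at least one uses Lemma~\ref{p:split}.
\end{proof}

In particular, this hierarchy has depth $\fO(\log n)$. The cluster sizes sum to $\fO(n \log n)$ overall, and to $\fO(n)$ along each root-to-leaf path.

For $b \in V(K)$, let $\Out(K,b)$ be the set of arcs $f \in \Vis(b)$ such that the path from $b$ through $f$ has no edge in $K$. This set is empty unless $b \in \partial K$. For $X \subseteq \partial K$, let $\Out(K,X) = \bigcup_{b \in X} \Out(K,b)$.

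We now relate these sets for a cluster $K$ and a child $A$. Let $B$ be the other child, and let $m$ be the vertex shared by $A$ and $B$. Let $\Vis_B$ be the set of arcs in $B$ that are visible from $m$. For each $b \in \partial K \setminus V(A)$, define the \emph{gate} $\gamma_b$ as the largest key on the directed path from $m$ to $b$. This path is nonempty and lies in $B$.

\begin{lemma}\label{p:out}
	Let $X \subseteq \partial A$. If $m \notin X$, then $X \subseteq \partial K$ and $\Out(A,X) = \Out(K,X)$. If $m \in X$, then
	\[ \Out(A,X) = \Out(K, X \cap \partial K) \;\cup\; \Vis_B \;\cup \bigcup_{b \in \partial K \setminus V(A)} \{ f \in \Out(K,b) : \key(f) > \gamma_b \}. \]
\end{lemma}
\begin{proof}
	A vertex of $\partial A$ other than $m$ is not incident to $B$, so it lies in $\partial K$, and a path from it that avoids the edges of $A$ also avoids those of $B$. A path from $m$ that avoids the edges of $A$ is of one of three kinds: it avoids $K$, it stays in $B$, or it starts in $B$ and leaves $K$ at some $b \in \partial K \setminus V(A)$. In the last case, its final arc is visible from $m$ if and only if it is visible from $b$ and its key exceeds $\gamma_b$.
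\end{proof}

\subsection{Slab tables}

The algorithm traverses the hierarchy depth-first. The clusters on the path from the root to the current cluster are \emph{active}. Each active cluster $K$ has a \emph{table}, defined as follows.

The table contains a sorted, doubly linked list $\Sigma_K$ of \emph{separators}. The last separator is $\infty$. Every other separator is the key of a known arc, and points to that arc. The separators divide the range of keys into half-open intervals $(\kappa', \kappa]$, called the \emph{slabs} of $K$, where $\kappa' = -\infty$ for the first slab. If $F$ is a set of arcs and $I$ is an interval, then $F \cap I$ denotes the arcs in $F$ whose key lies in $I$. We maintain the following invariants for each active cluster $K$.

\begin{enumerate}[(I1)]
	\item All arcs outside $K$ that point away from the vertices of $K$ are known.
	\item The key of each known arc in $K$ is in $\Sigma_K$.
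	\item If $K$ has a parent, then each slab of $K$ is the union of at most four slabs of the parent. Each separator points to its copy in the parent's list.
	\item For each slab $I$ of $K$ and each $X \subseteq \partial K$, the table stores
	\[ P_K(I,X) = \Pi(\Out(K,X) \cap I). \]
\end{enumerate}

Each slab needs constant space. The root has no boundary, so its only entries are $P_{E(G)}(I, \emptyset) = 1$. Its initial separators are the downward keys and $\infty$.

\paragraph{Descending to a child.}
Let $K$ be active, with $A$, $B$, and $m$ as above. We only descend to $A$ if the following condition holds:
\begin{equation}\label{eq:ready}
	\text{All arcs in $B$ that point away from $m$ are known.}
\end{equation}
Together with (I1) for $K$, this gives (I1) for $A$. We first traverse $B$ from $m$ to compute $\Vis_B$ and the gates. Then, we scan $\Sigma_K$ and flag the separators that belong to arcs in $\Vis_B$. The gates and flags are kept as long as $A$ is active.

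For $X \subseteq \partial A$ and a slab $J = (\kappa', \kappa]$ of $K$, define
\[ X^J = \begin{cases}
	X, & \text{if } m \notin X,\\
	(X \cap \partial K) \cup \{ b \in \partial K \setminus V(A) : \gamma_b < \kappa \}, & \text{if } m \in X.
\end{cases} \]
The following lemma is the only connection we need between two levels of the hierarchy.

\begin{lemma}\label{p:local}
	The sets $\Out(A,X)$ and $\Out(K,X^J)$ contain the same arcs with keys in the open interval $(\kappa', \kappa)$. Moreover, $\Pi(\Out(A,X) \cap J)$ can be computed in constant time.
\end{lemma}
\begin{proof}
	For $m \notin X$, both claims are immediate from Lemma~\ref{p:out} and (I4). Let $m \in X$. By~\eqref{eq:ready} and (I2), all gates and all keys of $\Vis_B$ are separators of $K$. If $\gamma_b < \kappa$, then $\gamma_b \le \kappa'$, so each key in $J$ exceeds $\gamma_b$. If $\gamma_b \ge \kappa$, no key in $J$ does. Lemma~\ref{p:out} therefore gives
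	\[ \Out(A,X) \cap J = (\Out(K,X^J) \cap J) \cup (\Vis_B \cap J). \]
	The set $\Vis_B \cap J$ is empty unless $\kappa$ is flagged, in which case it consists of the arc $f$ with key $\kappa$. This shows the first claim. The desired product is $P_K(J,X^J) \cdot M_f$ if $\kappa$ is flagged, and $P_K(J,X^J)$ otherwise.
\end{proof}

We can now build the table of $A$. Let $\Sigma_A$ consist of every fourth separator in $\Sigma_K$, the keys of all known arcs in $A$, and $\infty$. All of these occur in $\Sigma_K$, so one scan suffices, and (I2) and (I3) hold for $A$. Each entry $P_A(I,X)$ is a product of at most four values from Lemma~\ref{p:local}. In total, the descent takes $\fO(|\Sigma_K| + |K|)$ time.

\subsection{Computing upward keys}

Suppose that the traversal has reached a leaf. Let $K_0, \dots, K_d$ be the active clusters, where $K_0 = E(G)$ and $K_d = \{uv\}$, and let $e = (u,v)$ be the upward arc in $K_d$.

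\begin{lemma}\label{p:search}
	We can make $e$ known, and restore all invariants, in $\fO(|\Sigma_{K_d}| + \log n)$ time.
\end{lemma}
\begin{proof}
	The arc $e$ is not yet known, so $\key(e)$ is not a separator. For $j = d, d-1, \dots, 0$, we compute a slab $I_j = (\kappa'_j, \kappa_j]$ of $K_j$, a set $X_j \subseteq \partial K_j$, and the element $y_e(\kappa'_j)$, such that
	\begin{enumerate}[(i)]
		\item $\key(e) \in I_j$, and
		\item $L(e)$ and $\Out(K_j, X_j)$ contain the same arcs with keys in $(\kappa'_j, \kappa_j)$.
	\end{enumerate}

	For $j = d$, let $X_d = \{v\} \cap \partial K_d$, so that $L(e) = \Out(K_d, X_d)$. Starting from $y_e(-\infty) = x_e$, scan the slabs and multiply by their entries $P_{K_d}(\cdot, X_d)$. This yields $y_e(\kappa)$ for each finite separator $\kappa$. By Lemma~\ref{p:test}(b) and~(c), we can compare these separators with $\key(e)$, and thus identify $I_d$.

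	Now let $j \ge 1$, and let $J_1, \dots, J_s$ with $s \le 4$ be the slabs of $K_{j-1}$ that make up $I_j$, in order. Each $J_t$ with $t < s$ is contained in the open interval $(\kappa'_j, \kappa_j)$. By~(ii), we have $L(e) \cap J_t = \Out(K_j, X_j) \cap J_t$, and Lemma~\ref{p:local} gives the product of this set in constant time. We thus obtain $y_e$ at the upper endpoints of $J_1, \dots, J_{s-1}$, and can again compare these with $\key(e)$. This identifies the slab $J = I_{j-1}$ that contains $\key(e)$, as well as the value of $y_e$ at its lower endpoint. Let $X_{j-1} = X_j^J$. Then~(ii) holds for $j-1$, by~(ii) for $j$ and the first part of Lemma~\ref{p:local}.

	For $j = 0$, the set $\Out(K_0, X_0)$ is empty. Hence, no arc in $L(e)$ has its key in $(\kappa'_0, \kappa_0)$, and Lemma~\ref{p:test}(a) shows that $M_e = y_e(\kappa'_0)$. This also gives $\key(e)$.

	It remains to restore the invariants. For $j = 0, 1, \dots, d$, insert $\key(e)$ into $\Sigma_{K_j}$, which splits $I_j$ in two. The new separator is not flagged, since $e$ lies in all active clusters. For $j \ge 1$, the slab $I_{j-1} \subseteq I_j$ has just been split at the same key. Each of the two new slabs of $K_j$ therefore consists of at most $s \le 4$ slabs of $K_{j-1}$, and Lemma~\ref{p:local} gives its entries in constant time. For $j = 0$, the entries are $1$. All other entries remain correct.

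	Apart from the initial scan, we spend constant time per level, and $d \le \fO(\log n)$.
\end{proof}

The table of the leaf also gives us the optimal costs of its two vertices.

\begin{lemma}\label{p:eval}
	Let $K = \{uv\}$ be an active leaf in which both arcs are known. Then we can compute the optimal cost for the start vertices $u$ and $v$ in $\fO(|\Sigma_K|)$ time.
\end{lemma}
\begin{proof}
	By symmetry, consider $u$, and let $g = (u,v)$. We have
	\[ \Vis(u) = \Out(K,u) \cup \{g\} \cup \{ f \in \Out(K,v) : \key(f) > \key(g) \}, \]
	and $\key(g)$ is a separator by (I2). To obtain $\Pi(\Vis(u))$, multiply the entries $P_K(I, \{u\} \cap \partial K)$ of all slabs up to $\key(g)$, then $M_g$, and then the entries $P_K(I, \partial K)$ of all remaining slabs. Now apply Lemma~\ref{p:opt-order}.
\end{proof}

\subsection{The complete algorithm}

After computing the downward keys and the table of the root, we call $\alg{visit}(E(G))$. The procedure $\alg{visit}(K)$ is defined as follows.
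\begin{itemize}
	\item If $K$ is a leaf, apply Lemma~\ref{p:search} and then Lemma~\ref{p:eval}.
	\item Otherwise, let $m$ be the vertex shared by the children of $K$. Name the children $A$ and $B$ so that $B$ does not contain the first edge of the path from $m$ to $r_0$. (If $m = r_0$, either choice works.) Build the table of $A$, call $\alg{visit}(A)$, and discard that table. Then do the same for $B$.
\end{itemize}
Finally, we pick a start vertex of minimum cost and apply Lemma~\ref{p:rooted} to it.

\begin{proof}[Proof of Theorem~\ref{p:us}]
	For correctness, it remains to check condition~\eqref{eq:ready}. If $G$ is rooted at $r_0$, then $B$ lies in the subtree of $m$. The arcs in $B$ pointing away from $m$ are thus downward, and are known when we descend to $A$. When $\alg{visit}(A)$ returns, all arcs in $A$ are known, so the condition also holds when we descend to $B$.

	Let $s_K$ be the length of $\Sigma_K$ at the end of $\alg{visit}(K)$. Separators are never removed, and only keys of arcs in $K$ are added after the table is built. Hence, the root satisfies $s_K \le 2|K| + 1$, and each child $A$ of a cluster $K$ satisfies
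	\begin{equation}\label{eq:sizes}
		s_A \le \tfrac14 s_K + 2|A| + 1.
	\end{equation}
	No cluster has more than two children, so summing over all clusters gives
	\[ \sum_K s_K \le \frac12 \sum_K s_K + \sum_K (2|K|+1). \]
	It follows that $\sum_K s_K \le \fO(n \log n)$. Excluding recursive calls, we spend $\fO(s_K + |K|)$ time on each cluster $K$, and an additional $\fO(\log n)$ time on each of the $n-1$ leaves. The total is $\fO(n \log n)$.

	Only the active clusters and their siblings need to be stored. Summing~\eqref{eq:sizes} along the path $K_0, \dots, K_d$ gives $\sum_j s_{K_j} \le \frac43 \sum_j (2|K_j|+1) \le \fO(n)$, which proves the space bound.
\end{proof}

\section{Universal optimality for trees with few leaves}\label{sec:lb-paths}

In this section, we finish the proof of Theorem~\ref{p:main-lb}. By Lemma~\ref{p:lb-leaves}, we may assume that $G$ has $\ell \le n/36$ leaves. We first choose a set of vertices to carry the construction. We then show that $\Cout$ can simulate a simpler, additive problem on these vertices, and finally encode a hard problem in the additive one.

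\subsection{Barriers}

Use Lemma~\ref{p:split} to split $G$ into subtrees $G_1$ and $G_2$ with at least $(n-1)/3$ edges each. Let $r_0$ be their common vertex, and root $G$ at $r_0$. A \emph{piece} is a descending path with four edges whose three interior vertices have degree two in $G$.

\begin{lemma}\label{p:pieces}
	Each of $G_1$ and $G_2$ contains $k = \lceil (n-2)/24 \rceil$ edge-disjoint pieces.
\end{lemma}
\begin{proof}
	At most $2\ell-2$ vertices have a degree other than two. Together with $r_0$, they cut $G$ into at most $2\ell - 2$ descending paths, each contained in $G_1$ or $G_2$. Dividing such a path into pieces leaves at most three edges unused. Each $G_i$ thus contains at least $\frac14 (\frac{n-1}{3} - 6\ell) \ge \frac{n-2}{24}$ pieces.
\end{proof}

From each of the $k$ pieces in $G_1$, take the topmost interior vertex. Call these vertices $a_1, \dots, a_k$, numbered so that ancestors have smaller indices than their descendants. Call the interior vertices of the $i$-th piece in $G_2$, from top to bottom, $b_i$, $r_i$, and $p_i$. The $3k$ vertices $a_i, b_i, p_i$ are the \emph{barriers}. Each barrier $q$ has a parent and exactly one child $q^+$, and no two barriers are adjacent.

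Let $G^*$ be the tree whose nodes are the components of $G$ without the barriers, and whose edges are the barriers. It is rooted at the node containing $r_0$. For $1 \le i \le k$, the set $\{r_i\}$ is a node of $G^*$, and its only edges are $b_i$ and $p_i$.

\subsection{An additive problem}

Suppose that each edge $q$ of $G^*$ has a \emph{weight} $w(q) \ge 0$, and each node $U$ has an \emph{offset} $R(U) \in \R$, where the root has offset zero. A \emph{traversal} from a node $U$ is a sequence of all edges of $G^*$ in which each edge is incident to $U$ or to an earlier edge. The edges on the path from $U$ to the root are crossed \emph{upward}, and all others are crossed \emph{downward}.

The \emph{load} of a step is the total weight of the path from $U$ to the root, plus the total weight of the edges crossed downward in earlier steps. The \emph{value} of the traversal is $R(U)$ plus the loads of all $3k$ steps. Let $\mu(w,R)$ be the minimum value of a traversal from any node.

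\begin{lemma}\label{p:simulate}
	For each $\beta > 0$, there are constants $\varepsilon, \Delta > 0$, depending only on $G$ and $\beta$, with the following property. From any weights and offsets of absolute value at most $\beta$, we can compute with $\fO(n)$ arithmetic operations cardinalities $N_v \ge 1$ and selectivities $s_e \in (0,1]$ on $G$ whose optimal $\Cout$ cost $C^*$ satisfies
	\[ \left| \frac{C^*}{\Delta} - 3k - \varepsilon \mu(w,R) \right| < \frac{\varepsilon}{16}. \]
\end{lemma}
\begin{proof}
	We choose $\varepsilon$ at the end. In this proof, the constants in $\fO(\varepsilon)$ and $\fO(\varepsilon^2)$ may depend on $G$ and $\beta$, but not on $w$ or $R$.

	\emph{Construction.} Let $H = \varepsilon^{-2}$. For a barrier $q$, let $\eta(q)$ be the offset of the lower endpoint of $q$ in $G^*$ minus the offset of the upper endpoint, and set
	\[ \delta_q = H, \qquad \delta_{q^+} = \frac{1 + \varepsilon w(q)}{H}, \qquad \alpha_q = H (1 + \varepsilon \eta(q)). \]
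	Let all other $\delta_v$ and $\alpha_v$ be $1$. For small $\varepsilon$, these numbers are positive. For a connected vertex set $S$, let $\topv(S)$ be its topmost vertex, and let $\cl(S)$ consist of $S$ and all ancestors of its vertices. Define
	\[ F(S) = \alpha_{\topv(S)} \prod_{v \in \cl(S)} \delta_v, \qquad N_v = \Gamma F(\{v\}), \qquad s_{uv} = \frac{F(\{u,v\})}{\Gamma F(\{u\}) F(\{v\})}. \]
	Here, $\Gamma$ depends only on $G$, $\beta$, and $\varepsilon$, and is large enough that $N_v \ge 1$ and $s_{uv} \le 1$ for all admissible $w$ and $R$. One top-down pass computes all these numbers.

	Adding a vertex $v$ to $S$ along an arc $(u,v)$ multiplies $F$ by $\delta_v$ if $v$ is a child of $u$, and by $\alpha_v / \alpha_u$ if $v$ is the parent of $u$. In both cases, the factor is $F(\{u,v\}) / F(\{u\}) = s_{uv} N_v$. By induction, $\size(S) = \Gamma F(S)$.

	\emph{Sizes of prefixes.} Let $|S| \ge 2$. A barrier is \emph{open} in $S$ if $S$ contains it and exactly one of its neighbors. Equivalently, either $q \in \cl(S)$ and $q^+ \notin \cl(S)$, or $q = \topv(S)$. If $j$ barriers are open in $S$, then
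	\begin{equation}\label{eq:F}
		F(S) = H^j \cdot \bigl(1 + \varepsilon \eta(\topv(S))\bigr) \cdot \prod_{q \,:\, q^+ \in \cl(S)} (1 + \varepsilon w(q)),
	\end{equation}
	where $\eta(v) = 0$ if $v$ is not a barrier. In particular, $F(S) = H^j (1 \pm \fO(\varepsilon))$.

	\emph{Costs of orders.} Swapping the first two vertices of an order does not change $\Cout$. It thus suffices to consider orders that do not start with a barrier. In such an order, each barrier is open in the prefix that ends with it. Call the order \emph{clean} if each barrier is immediately followed by its other neighbor.

	If the order is not clean, then some barrier is open in two prefixes. There are then at least $3k+1$ pairs of a prefix and a barrier open in it. Since $H^j \ge jH$ for $H \ge 2$ and $j \ge 1$, the order costs at least $\Gamma H (3k + 1 - \fO(\varepsilon))$.

	The barriers of a clean order form a traversal of $G^*$ from the node $U$ that contains the start vertex. Conversely, each traversal arises in this way, since we can list the vertices of each node as soon as it is reached. In a clean order, the prefixes that do not end with a barrier have no open barrier, so together they cost $\Gamma H \cdot \fO(\varepsilon^2)$. Now let $S$ be a prefix that ends with a barrier $q$, which is then the only open one. The product in~\eqref{eq:F} ranges over the path from $U$ to the root and the edges crossed downward before $q$. Moreover, $\topv(S)$ is a barrier exactly if $q$ is crossed upward, and then $\topv(S) = q$. Hence, $F(S)/H$ equals
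	\[ 1 + \varepsilon \cdot (\text{load of the step } q) + \varepsilon \eta(\topv(S)) \pm \fO(\varepsilon^2). \]
	The values $\eta(q)$ of the edges crossed upward sum to $R(U)$. A clean order whose traversal has value $\nu$ therefore costs $\Gamma H (3k + \varepsilon \nu \pm \fO(\varepsilon^2))$.

	Choose $\varepsilon$ so small that all clean orders are cheaper than all others, and that the last error term is below $\varepsilon/16$. The lemma follows with $\Delta = \Gamma H$.
\end{proof}

\subsection{Encoding an integrality test}

For $z = (z_1, \dots, z_k) \in [1,k]^k$, define the weights
\[ w(a_i) = i, \qquad w(p_i) = z_i, \qquad w(b_i) = 2k - z_i. \]
A traversal from $\{r_i\}$ can cross $p_i$ at any time, and the best time depends on the position of $z_i$ among $1, \dots, k$. Each other edge $p_j$ is either crossed upward or lies behind the heavy edge $b_j$, and the two weights add up to $2k$ whatever $z_j$ is. The next lemma makes this precise. Let
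\[ g(\zeta) = \sum_{j=1}^k \min\{j, \zeta\}. \]

\begin{lemma}\label{p:loads}
	There are affine functions $\Lambda_1, \dots, \Lambda_k$, which together can be evaluated with $\fO(k)$ operations, such that the minimum total load of a traversal from $\{r_i\}$ is $g(z_i) + \Lambda_i(z)$.
\end{lemma}
\begin{proof}
	The path from $\{r_i\}$ to the root of $G^*$ consists of $b_i$ and some number $h_i$ of complete pairs $b_j, p_j$. Its weight is $W_i = 2k(h_i+1) - z_i$. Let the \emph{effective weight} of an edge be zero if it is on this path, and its weight otherwise. The total load of a traversal is $3k W_i$ plus a contribution for each unordered pair of edges, namely the effective weight of the earlier one.

	Let $D_i$ be the set of indices $j \ne i$ for which $b_j$ is not on the path. For $j \in D_i$, we call $(b_j, p_j)$ a \emph{double}. In each traversal, $b_j$ precedes $p_j$, and we have $w(b_j) \ge k$ and $w(b_j) + w(p_j) = 2k$. All other edges are \emph{singles}. These are the edges on the path, the edges $a_1, \dots, a_k$, and $p_i$, and their effective weights are at most $k$. We bound the contributions separately.
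	\begin{itemize}
		\item Two singles contribute at least the smaller of their effective weights.
		\item The two edges of a double $(b,p)$ contribute exactly $w(b)$.
		\item Between a single of effective weight $\omega$ and a double $(b,p)$, the contribution is $2\omega$, $w(b) + \omega$, or $2k$, according as the single comes first, second, or third. It is always at least $2\omega$.
		\item Between two doubles $(b,p)$ and $(b',p')$, the contribution is at least $4k$. To see this, say that $b$ comes first, so it contributes $2w(b)$. If $p$ precedes $b'$, the total is $2w(b) + 2w(p) = 4k$. Otherwise, the total is $2w(b) + w(b') + w(p)$ or $2w(b) + w(b') + w(p')$. In each of these sums, two of the four terms add up to $2k$, and the other two are each at least $k$.
	\end{itemize}
	The following traversal attains all these bounds. First, go up to the root. Then, cross $a_1, \dots, a_k$ and $p_i$ by increasing weight, which is possible by our numbering of the $a_j$. Finally, cross the doubles one after another in top-down order. The minimum total load is therefore $g(z_i) + \Lambda_i(z)$, where
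	\[ \Lambda_i(z) = 3k W_i + \sum_{1 \le j < j' \le k} j + 2|D_i| \left( z_i + \binom{k+1}{2} \right) + 4k \binom{|D_i|}{2} + \sum_{j \in D_i} (2k - z_j). \]
	The last sum is the sum over all $j$, minus the sum over those $j$ for which $b_j$ is an ancestor of $r_i$. One top-down pass computes it for all $i$. Apart from $z_i$ and this sum, the formula involves only constants that depend on $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{p:main-lb}]
	If $\ell > n/36$, apply Lemma~\ref{p:lb-leaves}. Otherwise, use the construction above. Let $\varphi(\zeta) = (k + \frac12)\zeta - \frac12 \zeta^2$. The function $g$ agrees with $\varphi$ on $1, \dots, k$ and is linear between consecutive integers. Hence, if $\zeta \in [1,k]$ has fractional part $\tau$, then
	\[ g(\zeta) - \varphi(\zeta) = -\tfrac12 \tau (1 - \tau) \le 0. \]
	Set $R(\{r_i\}) = -\Lambda_i(z) - \varphi(z_i)$ for $1 \le i \le k$, and let all other offsets be zero. Traversals from nodes with offset zero have nonnegative value, so Lemma~\ref{p:loads} yields
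	\[ \mu(w,R) = \min_{1 \le i \le k} \bigl( g(z_i) - \varphi(z_i) \bigr). \]
	This is $0$ if all $z_i$ are integers, and $-\frac18$ if some $z_i$ has fractional part $\frac12$.

	The weights and offsets are bounded uniformly for $z \in [1,k]^k$, so Lemma~\ref{p:simulate} applies with a single choice of $\varepsilon$ and $\Delta$. Let $C^*(z)$ be the optimal cost of the resulting instance, and let
	\[ W = \left\{ z \in [1,k]^k : C^*(z) \ge \Delta \left( 3k - \tfrac{\varepsilon}{16} \right) \right\}. \]
	Then $W$ contains all $k^k$ integer points of $[1,k]^k$, and it contains no point that has a coordinate with fractional part $\frac12$. Distinct integer points thus lie in distinct connected components of $W$.

	Suppose that an algebraic computation tree of depth $h$ finds an optimal order on $G$. To decide whether $z \in W$, we check that $z \in [1,k]^k$, compute the instance, run the tree, evaluate the cost of the order it returns, and compare that cost with the threshold. This is an algebraic computation tree of depth $h + \fO(n)$, where the hidden constant is absolute. Theorem~\ref{p:ben-or} gives $h + \fO(n) \ge c_1 k \log k - c_2 k$. Since $k = \lceil (n-2)/24 \rceil$, the theorem follows.
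\end{proof}

\section{Tensor networks and expanding search}\label{sec:apps}

We now apply Theorem~\ref{p:us} to two other problems.

\subsection{Linear contraction orders}

In a \emph{tree tensor network}, each vertex $v$ of a tree is a tensor with $Z_v$ entries, and each edge $uv$ is a shared index of dimension $D_{uv}$. A \emph{linear contraction order} without outer products starts with one tensor and repeatedly contracts the current result with an adjacent tensor. Suppose that the current result has $Z$ entries. Contracting it with $v$ along the edge $uv$ takes $Z Z_v / D_{uv}$ scalar multiplications, and produces a tensor with $Z Z_v / D_{uv}^2$ entries. The goal is to minimize the total number of multiplications.

Stoian, Milbradt, and Mendl~\cite{SMM24} showed that this cost has the ASI property, and solved the problem in $\fO(n^2)$ time by adapting IKKBZ. In our terms, it is the instance of \pUS{} over the semigroup~\eqref{eq:pairs} with
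\[ x_{(u,v)} = \left( Z_v / D_{uv},\; Z_v / D_{uv}^2 \right), \qquad \cost_r(c,t) = Z_r c. \]

\begin{corollary}
	For a tree tensor network with $n$ tensors, an optimal linear contraction order without outer products can be found in $\fO(n \log n)$ time.
\end{corollary}

\subsection{Expanding search from all start vertices}

Let each edge $e$ of a tree have a length $\lambda_e > 0$, and let each vertex $v$ have a weight $\omega_v \ge 0$. An \emph{expanding search} is an order $(v_1, \dots, v_n)$, and its cost is $\sum_{i=2}^n \omega_{v_i} (\lambda_{e_2} + \dots + \lambda_{e_i})$~\cite{AL13,AP12}. For a fixed start vertex, this is the scheduling problem of Horn~\cite{Hor72}.

\begin{corollary}
	On a tree with $n$ vertices, the minimum cost of an expanding search can be computed for all start vertices in $\fO(n \log n)$ total time.
\end{corollary}
\begin{proof}
	Let $\fS$ consist of the triples $(\lambda, \omega, f)$ with $\lambda > 0$, where
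	\[ (\lambda, \omega, f)(\lambda', \omega', f') = (\lambda + \lambda',\, \omega + \omega',\, f + f' + \lambda \omega'). \]
	For $e = (u,v)$, let $x_e = (\lambda_e, \omega_v, \lambda_e \omega_v)$. Let $\cost_r(\lambda, \omega, f) = f$ and $\rho(\lambda, \omega, f) = -\omega / \lambda$. For $x = (\lambda, \omega, f)$ and $y = (\lambda', \omega', f')$, we have
	\[ \cost_r(axyb) - \cost_r(ayxb) = \lambda \lambda' (\rho(x) - \rho(y)), \qquad \rho(xy) = \frac{\lambda \rho(x) + \lambda' \rho(y)}{\lambda + \lambda'}. \]
	Both requirements of Definition~\ref{def:us} hold, so Theorem~\ref{p:us} applies.
\end{proof}

\end{document}
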